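\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{thm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Dall}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\Dm}{\mathsf{D}^-}
\newcommand{\Dsg}{\mathsf{D_{sg}}}
\newcommand{\perf}{\operatorname{\mathsf{perf}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
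\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Kos}{\mathrm{K}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\btau}{\boldsymbol{\tau}}

\begin{document}
\title{Strongly generated thick subcategories of singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian local ring. By a theorem of Elagin and Lunts, no nonzero proper thick subcategory of the bounded derived category of $R$ is strongly generated. Dao and Takahashi proved the same for the singularity category $\Dsg(R)$ when $R$ is a hypersurface. In this paper, we show that the statement for $\Dsg(R)$ is false in general. First, over any field $k$ we construct a commutative local algebra of length $26$ and a module of length two that generates a nonzero proper thick subcategory of the singularity category. Then, we prove that this subcategory has Rouquier dimension at most three if $k$ has characteristic zero, and infinite dimension otherwise. Finally, in characteristic zero we obtain counterexamples among numerical semigroup rings, and among Cohen--Macaulay local domains of every positive dimension.
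\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A triangulated category is {\em strongly generated} if all of its objects can be built from a single one by shifts, finite direct sums, direct summands and a bounded number of cones. This notion is due to Bondal and Van den Bergh \cite{BV}, and the least possible number of cones is the {\em dimension} introduced by Rouquier \cite{R}. Two triangulated categories are basic to the homological study of a commutative noetherian ring $R$: the bounded derived category $\Db(R)$ of finitely generated modules, and its Verdier quotient
$$
\Dsg(R)=\Db(R)/\perf R
$$
by the perfect complexes, the {\em singularity category} of Buchweitz \cite{B} and Orlov \cite{O}. Both are strongly generated for many rings, including all equicharacteristic excellent local rings \cite{IT}.

For thick subcategories, the known theorems point the opposite way. Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS} proved that a strongly generated thick subcategory of $\Db(R)$ containing $R$ must be all of $\Db(R)$. Steen and Stevenson \cite{SS} showed that a rigid tensor triangulated category with connected spectrum has no nonzero proper thick tensor ideal that is strongly generated. Elagin and Lunts \cite{EL} proved that if $\operatorname{Spec}R$ is connected, then no nonzero proper thick subcategory of $\Db(R)$ is strongly generated. These results leave the following question open.

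\begin{ques*}
Let $R$ be a commutative noetherian local ring. Is every strongly generated thick subcategory of $\Dsg(R)$ equal to either $0$ or $\Dsg(R)$?
\end{ques*}

Dao and Takahashi \cite[Corollary 7.4]{DT} gave an affirmative answer for hypersurfaces. The theorem of Steen and Stevenson gives one for the modular group algebras of finite abelian $p$-groups. Strong generation of subcategories of singularity categories over local rings is also studied in the recent preprint \cite{P}.

The purpose of this paper is to answer the question in the negative. As far as we know, no counterexample has been given before. Our first one is artinian, and the characteristic of the ground field decides whether it works.

\begin{mainthm}[Theorems \ref{zero} and \ref{pos}]\label{A}
Let $k$ be a field. Consider the local ring
$$
R=\frac{k[x,y,z,u,v,w]}{(x^2)+(y,z)^4+(u,v,w)^2+(yu-xv,\ zv-xw,\ zu,\ yv,\ yw,\ zw)}
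$$
of length $26$, and let $\cX$ be the thick subcategory of $\Dsg(R)$ generated by $R/(y,z,u,v,w)$.
\begin{enumerate}[\rm(1)]
\item
The subcategory $\cX$ is nonzero and does not contain $k$.
\item
If $k$ has characteristic zero, then $\cX$ is strongly generated, and $\dim\cX\le3$.
\item
If $k$ has positive characteristic, then $\cX$ is not strongly generated.
\end{enumerate}
\end{mainthm}

\noindent
Let us describe the mechanism behind (2). The generator of $\cX$ is the ring of dual numbers $S=k[x]/(x^2)$. Working in the right bounded derived category, we show that every object of $\cX$ is built from perfect $S$-complexes by three cones. Indecomposable perfect $S$-complexes can be arbitrarily long, and this is what normally prevents strong generation. However, the ring $R$ is designed so that in $\Dsg(R)$ the complex
$$
F_2=(0\to S\xrightarrow{x}S\xrightarrow{x}S\to0)
$$
is a direct summand of $S[-1]$. Every tensor power of $F_2$ over $S$ then becomes a direct summand of a shift of $S$. In characteristic zero, these tensor powers have indecomposable summands of unbounded length, so long complexes are obtained without taking any cones.

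One might expect the question to have a better answer for domains with isolated singularities. Our second theorem shows that it does not, and also supplies counterexamples in all Krull dimensions.

\begin{mainthm}[Theorem \ref{semi} and Corollary \ref{alldim}]\label{B}
Let $k$ be a field of characteristic zero. In each of the following classes, there is a local $k$-algebra whose singularity category has a nonzero strongly generated thick subcategory not containing the residue field.
\begin{enumerate}[\rm(1)]
\item
Numerical semigroup rings $k[[H]]$.
\item
Cohen--Macaulay local domains of Krull dimension $d$, for any given integer $d\ge1$.
\end{enumerate}
\end{mainthm}

The contents of the sections are these. Section \ref{s:pre} fixes terminology and proves a factorization lemma. In Section \ref{s:dual}, we study perfect complexes over the dual numbers, and the thick subcategory they generate over a graded extension ring. Section \ref{s:art} constructs the artinian rings and proves the first two assertions of Theorem \ref{A}; the third is proved in Section \ref{s:pos}. In Section \ref{s:dom}, we pass to rings of positive Krull dimension and prove Theorem \ref{B}.

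\section{Preliminaries on generation}\label{s:pre}

This section collects the definitions we need, together with one general lemma.

\begin{conv}
All rings are commutative and noetherian, all subcategories are full, and $k$ is a field. Complexes are indexed cohomologically. For a ring $R$, we write $\Dall(R)$ for the derived category of all $R$-modules. Inside it, $\Dm(R)$ (resp. $\Db(R)$) consists of the complexes whose cohomology modules are finitely generated and vanish in all large degrees (resp. in all but finitely many degrees). The subcategory of perfect complexes is $\perf R$, and we represent its objects by bounded complexes of finitely generated projective modules. The Koszul complex of a module $M$ on elements $a_1,\dots,a_r$ is written $\Kos(a_1,\dots,a_r;M)$.
\end{conv}

\begin{dfn}
Let $\cT$ be a triangulated category and $\cA$ a class of objects of $\cT$.
\begin{enumerate}[(1)]
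\item
We write $\thick_\cT\cA$ for the smallest thick subcategory containing $\cA$.
\item
Let $\langle\cA\rangle_1$ consist of the direct summands of finite direct sums of shifts of objects in $\cA$. For $r\ge2$, let $\langle\cA\rangle_r$ consist of the direct summands of objects $X$ admitting an exact triangle $X'\to X\to X''\to X'[1]$ with $X'\in\langle\cA\rangle_{r-1}$ and $X''\in\langle\cA\rangle_1$.
\item
The {\em dimension} $\dim\cX$ of a thick subcategory $\cX$ is the infimum of the integers $r\ge0$ such that $\cX=\langle G\rangle_{r+1}$ for some $G\in\cX$. We call $\cX$ {\em strongly generated} if $\dim\cX<\infty$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{basic}
We freely use the following standard facts; see \cite{BV,R} for the first three.
\begin{enumerate}[(1)]
\item
One has $\thick\cA=\bigcup_r\langle\cA\rangle_r$ and $\langle\langle\cA\rangle_r\rangle_s\subseteq\langle\cA\rangle_{rs}$. The class $\langle\cA\rangle_r$ is unchanged on replacing $\cT$ by its opposite category.
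\item
An exact functor $\Phi$ sends $\langle\cA\rangle_r$ into $\langle\Phi\cA\rangle_r$.
\item
If $\thick G$ is strongly generated, then $\thick G=\langle G\rangle_r$ for some $r$.
\item
For $G\in\Db(R)$, the objects of $\thick_{\Dsg(R)}G$ are exactly those of $\thick_{\Db(R)}(G\oplus R)$.
\end{enumerate}
\end{rem}

The next lemma replaces a large building block by small ones without increasing the number of cones. It is a variant of \cite[Proposition 2.2.4]{BV} and \cite[Proposition 3.13]{R}.

\begin{lem}\label{fact}
Let $\cC$ be a thick subcategory of a triangulated category $\cT$. Let $\cB$ be a class of objects of $\cC$, let $U\in\cT$, and let $r\ge1$.
\begin{enumerate}[\rm(1)]
\item
Assume that each morphism from an object of $\cC$ to $U$ factors through an object of $\langle\cB\rangle_1$. Then each morphism from an object of $\cC$ to an object of $\langle U\rangle_r$ factors through an object of $\langle\cB\rangle_r$.
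\item
Assume that each morphism from $U$ to an object of $\cC$ factors through an object of $\langle\cB\rangle_1$. Then each morphism from an object of $\langle U\rangle_r$ to an object of $\cC$ factors through an object of $\langle\cB\rangle_r$.
\end{enumerate}
In either case, one has $\cC\cap\langle U\rangle_r\subseteq\langle\cB\rangle_r$.
\end{lem}

\begin{proof}
Assertion (2) is (1) for the opposite category, and the last assertion follows by factoring identity morphisms. We prove (1) by induction on $r$.

The factorization property of a target object passes to its shifts and direct summands, and to finite direct sums. This settles the case $r=1$. For $r\ge2$, it suffices to treat a morphism $f:C\to X$ with $C\in\cC$, where $X$ lies in an exact triangle $X'\to X\to X''\to X'[1]$ with $X'\in\langle U\rangle_{r-1}$ and $X''\in\langle U\rangle_1$.

The composite $C\to X''$ factors through a morphism $C\to B''$ with $B''\in\langle\cB\rangle_1$. Complete the latter to an exact triangle $C'\xrightarrow{i}C\to B''\to C'[1]$. Then $C'\in\cC$, and $fi$ factors through $X'$. By the induction hypothesis, $fi=gj$ for some $j:C'\to B'$ and $g:B'\to X$ with $B'\in\langle\cB\rangle_{r-1}$. Let $B$ be the cone of $\binom{i}{-j}:C'\to C\oplus B'$. The morphism $(f,g):C\oplus B'\to X$ factors through $B$, and hence so does $f$. The octahedral axiom for $C'\to C\oplus B'\to C$ provides an exact triangle $B'\to B\to B''\to B'[1]$. Thus $B\in\langle\cB\rangle_r$.
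\end{proof}

\section{Complexes over the dual numbers}\label{s:dual}

In this section, we prove two results on perfect complexes over the ring of dual numbers. The first concerns their tensor products, and the second concerns what they generate over a larger ring.

\begin{nota}
For the rest of the paper we put $S=k[x]/(x^2)$. For $m\ge0$, we set
$$
F_m=(0\to S\xrightarrow{x}S\xrightarrow{x}\cdots\xrightarrow{x}S\to0),
$$
where the copies of $S$ occupy the degrees $-m,\dots,0$. Thus $F_0=S$.
\end{nota}

\begin{lem}\label{strings}
\begin{enumerate}[\rm(1)]
\item
Each perfect $S$-complex is isomorphic in $\Db(S)$ to a finite direct sum of shifts of the complexes $F_m$.
\item
Assume $\operatorname{char}k=0$. For $j\ge0$ and $e\in\{0,1\}$, the complex $F_{2j+e}$ is a direct summand of $F_2^{\otimes j}\otimes_SF_e$, where the tensor power is taken over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
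(1) A minimal bounded complex of finite free $S$-modules has the form $S\otimes_kV$ with differential $x\otimes b$. Here $V$ is a finite-dimensional graded vector space, and $b$ is an endomorphism of $V$ of degree one; note that $b^2$ need not vanish. By the graded Jordan normal form, $V$ is a direct sum of {\em strings}, that is, subspaces having a homogeneous basis $a,ba,\dots,b^ma$ with $b^{m+1}a=0$. Such a string gives a shift of $F_m$.

(2) Put $m=2j+e$, and let $V_i$ be the string corresponding to $F_i$. The complex $F_2^{\otimes j}\otimes_SF_e$ corresponds to $V=V_2^{\otimes j}\otimes_kV_e$ with $b=b_1+\cdots+b_{j+1}$, where $b_i$ acts on the $i$th factor with the Koszul sign. The operators $b_i$ anticommute with one another, and $b_{j+1}^2=0$. Hence
$$
b^2=b_1^2+\cdots+b_j^2.
$$
The summands commute and have square zero, so $b^{2j}=j!\,b_1^2\cdots b_j^2$. As $b_i^3=0$, it follows that
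$$
b^m=j!\,b_1^2\cdots b_j^2\,b_{j+1}^e\ne0.
$$
Since $V$ is concentrated in the degrees $-m,\dots,0$, any decomposition of $V$ into strings contains one that occupies all of these degrees. It gives a direct summand isomorphic to $F_m$.
\end{proof}

We now turn to graded extension rings of $S$.

\begin{nota}\label{graded}
Let $n\ge2$, and let $R=R_0\oplus\cdots\oplus R_{n-1}$ be a graded ring such that $R_0=S$ and each $R_i$ is a finite free $S$-module. We call this grading the {\em weight}. Put $I=R_1\oplus\cdots\oplus R_{n-1}$. We regard $S$-complexes as $R$-complexes through the surjection $R\to R/I=S$.

The normalized bar resolution of $S$ over the augmented $S$-algebra $R$ has the finite free $R$-module $R\otimes_SI^{\otimes j}$ in degree $-j$. Therefore $S\lten_RS$ is represented by the {\em bar complex} $B$, with $B^{-j}=I^{\otimes j}$ and differential
$$
a_1\otimes\cdots\otimes a_j\longmapsto\sum_{i=1}^{j-1}(-1)^i\,a_1\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_j.
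$$
\end{nota}

The proof below builds a bounded complex from unbounded ones, and then returns to bounded complexes. The return rests on the cocompactness of bounded complexes in the right bounded derived category; see \cite[Theorem 18]{OS} and \cite[Proposition 2.1]{MT}. We verify directly the instance that we use.

\begin{prop}\label{relative}
With Notation \ref{graded}, the following hold in $\Db(R)$.
\begin{enumerate}[\rm(1)]
\item
The subcategory $\thick S$ contains $R$ but does not contain $k$.
\item
There is an equality $\thick S=\langle\perf S\rangle_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The ideals $\bigoplus_{i\ge j}R_i$ filter $R$. The $n$ successive quotients are killed by $I$ and are free over $S$. Hence
\begin{equation}\label{Rin}
R\in\langle S\rangle_n.
\end{equation}
Restriction of scalars along the inclusion $S\to R$ sends $\thick S$ into $\perf S$. As $k$ has infinite projective dimension over $S$, it is not in $\thick S$.

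(2) The right-hand side is clearly contained in the left-hand side. Let $M\in\thick S$, and put $U=S\lten_RM\in\Dm(S)$. Applying $-\lten_RM$ to \eqref{Rin}, we get
\begin{equation}\label{Min}
M\in\langle U\rangle_n\quad\text{in }\Dm(R).
\end{equation}

The differential of the bar complex preserves weights, so $B=\bigoplus_{h\ge0}B_h$, where $B_h$ is the part of weight $h$. The complex $B_h$ consists of finite free $S$-modules, and its term of degree $-j$ vanishes unless $j\le h\le(n-1)j$. In particular, $B_h$ is perfect. Given $Y\in\Db(S)$, for large $N$ the complex $\bigoplus_{h>N}B_h$ lies in degrees below all the cohomology of $Y$, and so has no nonzero morphism to $Y$. Thus each morphism $B\to Y$ factors through the perfect complex $\bigoplus_{h\le N}B_h$. Since $U$ belongs to $\thick_{\Dm(S)}B$, Lemma \ref{fact}(2) shows:
\begin{equation}\label{through}
\text{each morphism in $\Dm(S)$ from $U$ to an object of $\Db(S)$ factors through $\perf S$.}
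\end{equation}

Now let $f:U\to Y$ be a morphism in $\Dm(R)$ with $Y\in\Db(R)$. For large $N$, it factors through the canonical truncation $U\to\tau^{\ge-N}U$. This truncation morphism comes from $\Dm(S)$, so by \eqref{through} it factors through a perfect $S$-complex. Hence $f$ does too. We may therefore apply Lemma \ref{fact}(2) with $\cT=\Dm(R)$, $\cC=\Db(R)$ and $\cB=\perf S$. Together with \eqref{Min}, it yields $M\in\langle\perf S\rangle_n$.
\end{proof}

\section{Thick subcategories over artinian rings}\label{s:art}

In this section, we construct the artinian counterexample. We allow two parameters, because a different choice of them is needed in Section \ref{s:dom}.

\begin{dfn}\label{ring}
Let $n\ge4$ and $l\ge0$ be integers. Put $Q=S[y,z]/(y,z)^n$, and let $W$ be the free $S$-module with basis $u,v,w,q_1,\dots,q_l$. Let $y$ and $z$ act $S$-linearly on $W$ by
$$
yu=xv,\qquad zv=xw,
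$$
all other products of $y$ or $z$ with a basis element being zero. Since $x^2=0$, any composite of two of these operators vanishes. So $W$ is a $Q$-module with $(y,z)^2W=0$. We define $R(n,l)$ to be the idealization
$$
R(n,l)=Q\ltimes W,
$$
namely, the $Q$-algebra $Q\oplus W$ in which $W$ is an ideal of square zero.
\end{dfn}

The ring $R(n,l)$ is artinian and local with residue field $k$. The ring in Theorem \ref{A} is $R(4,0)$, which is free of rank $10+3$ over $S$. Give weight $0$ to $S$, weight $1$ to $y,z,u,q_1,\dots,q_l$, weight $2$ to $v$ and weight $3$ to $w$. Then $R(n,l)$ is a graded ring as in Notation \ref{graded}, with the same integer $n$.

The next proposition is the reason for the definition. For rings with radical square zero, the syzygy functor is described by tensoring with the radical; see \cite{C}. We obtain a weaker statement of this kind relative to $S$. The truncation of the Koszul complex in the proof is a form of Golod's argument \cite{G} for a regular ring modulo a power of its maximal ideal.

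\begin{prop}\label{summand}
Let $R=R(n,l)$, and let $P$ be a perfect $S$-complex. Then $F_2\otimes_SP$ is a direct summand of $P[-1]$ in $\Dsg(R)$.
\end{prop}

\begin{proof}
The functor $-\otimes_SP$ on $\Db(R)$ is exact and preserves perfect $R$-complexes, so it induces an exact functor on $\Dsg(R)$. Hence it is enough to treat the case $P=S$. We do this in three steps.

(a) Let $K=\Kos(y,z;S[y,z])$. This is the exterior algebra over $S[y,z]$ on two variables $Y,Z$ of degree $-1$, with $dY=y$ and $dZ=z$. Give weight one to each of $y,z,Y,Z$. The differential preserves weights, and the components of positive weight are acyclic, since $K$ resolves $S$. Let $J$ be the sum of the components of weight at least $n$. Then $J$ is an acyclic dg ideal. A nonzero monomial contains at most two exterior variables, and $n\ge4$, so
\begin{equation}\label{J}
(y,z)^nK\subseteq J\subseteq(y,z)^2K.
\end{equation}
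Put $E=K/J$. By \eqref{J}, this is a dg $Q$-algebra. The natural maps $\iota:S\to E$ and $\pi:E\to S$ are quasi-isomorphisms of dg algebras with $\pi\iota=1$. The composite $R\to Q\to E\to S$ is the surjection of Notation \ref{graded}.

As complexes of $Q$-modules, we have $\Kos(y,z;R)=\Kos(y,z;Q)\oplus\Kos(y,z;W)$. Let $N=J/(y,z)^nK$ be the kernel of $\Kos(y,z;Q)\to E$. By \eqref{J} and the equality $(y,z)^2W=0$, the ideal $W$ of $R$ annihilates $N$ inside $\Kos(y,z;R)$. So $N$ is a subcomplex of $R$-modules, and there is an exact sequence of $R$-complexes
$$
0\to N\oplus\Kos(y,z;W)\to\Kos(y,z;R)\to E\to0.
$$
The middle term is perfect, and $E\cong S$ in $\Db(R)$. Thus $\Kos(y,z;W)$ is a direct summand of $S[-1]$ in $\Dsg(R)$.

(b) Let $L$ be the complex of $S$-modules underlying $\Kos(y,z;W)$. As usual, we make $L$ an $R$-complex through $R\to S$, so that $y$ and $z$ act on $L$ as zero. We claim that $\Kos(y,z;W)\cong L$ in $\Db(R)$.

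By \eqref{J}, the ideal $J$ annihilates the dg $K$-module $\Kos(y,z;W)$, which is therefore a dg $E$-module. Consider the restriction functors $\pi_*:\Dall(S)\to\Dall(E)$ and $\iota_*:\Dall(E)\to\Dall(S)$ between derived categories of dg modules. The first is an equivalence because $\pi$ is a quasi-isomorphism, and $\iota_*\pi_*$ is the identity. Hence $\pi_*\iota_*$ is isomorphic to the identity. In particular, $\Kos(y,z;W)\cong\pi_*L$ in $\Dall(E)$. Restricting scalars along $R\to E$ proves the claim.

(c) The complex $L$ has an $S$-basis consisting of the products of $u,v,w,q_1,\dots,q_l$ with $1,Y,Z,YZ$. Using $d(YZ)=yZ-zY$, we find that the only nonzero differentials of basis elements are
$$
uYZ\mapsto x\cdot vZ,\qquad vZ\mapsto x\cdot w,\qquad vYZ\mapsto-x\cdot wY,\qquad uY\mapsto x\cdot v.
$$
The elements $uYZ,\,vZ,\,w$ span a subcomplex isomorphic to $F_2$, and the remaining basis elements span a complementary subcomplex. So $F_2$ is a direct summand of $L$. Combining this with (a) and (b) finishes the proof.
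\end{proof}

We are ready for the main result of this section.

\begin{thm}\label{zero}
Let $R=R(n,l)$ and $\cX=\thick_{\Dsg(R)}S$.
\begin{enumerate}[\rm(1)]
\item
One has $\cX\ne0$ and $k\notin\cX$.
\item
If $\operatorname{char}k=0$, then $\cX=\langle F_0\oplus F_1\rangle_n$. In particular, $\dim\cX\le n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{relative}(1) and Remark \ref{basic}(4), the objects of $\cX$ are those of $\thick_{\Db(R)}S$.

(1) Proposition \ref{relative}(1) gives $k\notin\cX$. The module $S$ is not free over the artinian local ring $R$, so it has infinite projective dimension. Hence $\cX\ne0$.

(2) Put $G=F_0\oplus F_1\in\cX$, and let $j\ge0$ and $e\in\{0,1\}$. Using Proposition \ref{summand} $j$ times, we see that $F_2^{\otimes j}\otimes_SF_e$ is a direct summand of $F_e[-j]$ in $\Dsg(R)$. By Lemma \ref{strings}(2), so is $F_{2j+e}$. Lemma \ref{strings}(1) now shows that every perfect $S$-complex lies in $\langle G\rangle_1$ in $\Dsg(R)$. Proposition \ref{relative}(2) yields $\cX=\langle G\rangle_n$.
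\end{proof}

\begin{rem}
The preimage $\thick_{\Db(R)}S$ of $\cX$ contains $R$ and is a proper subcategory of $\Db(R)$. By \cite{OS}, it is not strongly generated. So strong generation appears only after passing to the quotient by the perfect complexes.
\end{rem}

\section{Dependence on the characteristic}\label{s:pos}

The characteristic entered the proof of Theorem \ref{zero} only through the factor $j!$ in Lemma \ref{strings}. In this section, we show that the conclusion really fails in positive characteristic.

We use the operators of Eisenbud \cite[Section 1]{E}. Given a complex of free $S$-modules, lift its modules and its differential to $k[x]$. The square of the lifted differential has the form $x^2\widetilde\chi$, and $\widetilde\chi$ reduces to a chain endomorphism $\chi$ of degree two. Up to homotopy, $\chi$ is independent of the lift and commutes with all chain maps. Hence $\chi$ acts naturally on $\Ext_S^*(U,k)$ for $U\in\Dm(S)$, compatibly with long exact sequences.

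\begin{lem}\label{chip}
Let $B$ be the bar complex of $R=R(n,l)$.
\begin{enumerate}[\rm(1)]
\item
For every $i\ge0$, the complex $S[i]$ is a direct summand of $B$ in $\Dm(S)$.
\item
If $\operatorname{char}k=p>0$, then $\chi^p$ annihilates $\Ext_S^*(B,k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The augmented $S$-algebra $Q$ is a retract of $R$, so the bar complex of $Q$ is a direct summand of $B$. Put $Q_0=k[y,z]/(y,z)^n$. Since $Q=S\otimes_kQ_0$, this summand is isomorphic in $\Dm(S)$ to $\bigoplus_{i\ge0}S\otimes_k\Tor_i^{Q_0}(k,k)[i]$. None of these Tor modules vanishes, as $Q_0$ is not regular.

(2) Let $I_0$ be the $k$-span of $u,v,w,q_1,\dots,q_l$ and the monomials $y^iz^j$ with $0<i+j<n$. Then $I=S\otimes_kI_0$, and the multiplication of $I$ is $\mu_0+x\mu_1$ for two bilinear products $\mu_0,\mu_1$ on $I_0$. The only nonzero values of $\mu_1$ on pairs of basis elements are
$$
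\mu_1(y,u)=\mu_1(u,y)=v,\qquad\mu_1(z,v)=\mu_1(v,z)=w.
$$
It follows that every iterated $\mu_1$-product of four or more elements is zero, however it is bracketed.

Let $T=\bigoplus_{j\ge0}(I_0[1])^{\otimes j}$ be the tensor coalgebra over $k$, with deconcatenation coproduct $\Delta$. Then $B=S\otimes_kT$ with differential $\delta_0+x\delta_1$, where $\delta_i$ is the coderivation of degree one induced by $\mu_i$. As this differential has square zero, we have $\delta_0^2=0$ and $\delta_0\delta_1+\delta_1\delta_0=0$. On $k[x]\otimes_kT$ we thus get $(\delta_0+x\delta_1)^2=x^2\delta_1^2$. So we may take $\chi=\delta_1^2$.

The square of an odd coderivation is an even coderivation. In characteristic $p$, it follows that
$$
\Delta\chi^p=(\chi\otimes1+1\otimes\chi)^p\Delta=(\chi^p\otimes1+1\otimes\chi^p)\Delta,
$$
and $\chi^p$ is again a coderivation. A coderivation of $T$ is determined by its composite with the projection $T\to I_0[1]$. For $\chi^p=\delta_1^{2p}$, this composite is a linear combination of iterated $\mu_1$-products of $2p+1\ge5$ elements, and hence is zero. Therefore $\chi^p=0$.
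\end{proof}

\begin{thm}\label{pos}
Let $R=R(n,l)$, and assume $\operatorname{char}k=p>0$. For every $r\ge1$, the complex $F_{2pr}$ does not belong to $\langle S\rangle_r$ in $\Dsg(R)$. Consequently, $\thick_{\Dsg(R)}S$ is not strongly generated.
\end{thm}

\begin{proof}
For $M\in\Db(R)$, define
$$
\nu(M)=\inf\{\,j\ge0\mid\chi^j\Ext_S^i(S\lten_RM,k)=0\text{ for all }i\gg0\,\}.
$$
If $M$ is perfect, then these Ext modules vanish for $i\gg0$. A morphism with perfect cone therefore induces isomorphisms on them for $i\gg0$, and $\nu(M)$ depends only on the isomorphism class of $M$ in $\Dsg(R)$. The function $\nu$ is invariant under shifts and satisfies $\nu(M\oplus M')=\max\{\nu(M),\nu(M')\}$. For an exact triangle $M'\to M\to M''\to M'[1]$, the long exact sequence gives $\nu(M)\le\nu(M')+\nu(M'')$. Since $\nu(S)\le p$ by Lemma \ref{chip}(2), we obtain
$$
\nu(M)\le pr\quad\text{for all }M\in\langle S\rangle_r\subseteq\Dsg(R).
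$$

On the other hand, tensoring the bar resolution with $F_{2j}$ over $S$ shows that $S\lten_RF_{2j}\cong B\otimes_SF_{2j}$. By Lemma \ref{chip}(1), this has $F_{2j}[i]$ as a direct summand for every $i\ge0$. On $F_{2j}$, the operator $\chi^j$ maps the term of degree $-2j$ identically onto the term of degree $0$. Hence $\chi^j$ is nonzero on $\Ext_S^i(F_{2j}[i],k)$ for every $i\ge0$, and $\nu(F_{2j})>j$. Taking $j=pr$ proves the first assertion. The second follows from Remark \ref{basic}(3).
\end{proof}

\section{Thick subcategories over Cohen--Macaulay domains}\label{s:dom}

In this final section, we realize one of the rings $R(n,l)$ as the quotient of a numerical semigroup ring by a parameter, and then raise the Krull dimension. Recall that a {\em numerical semigroup} is a submonoid $H$ of the nonnegative integers with finite complement. Its ring $k[[H]]\subseteq k[[s]]$ consists of the power series whose exponents lie in $H$.

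\begin{lem}\label{lift}
Put $t=s^{36}$ and $C=k[[t^2,t^3]]$. There is a numerical semigroup ring $A\subseteq k[[s]]$ which is a finite free $C$-algebra, and for which
$$
A/t^2A\cong R(5,18)
$$
as algebras over $C/t^2C=S$, where $x$ is the class of $t^3$.
\end{lem}

\begin{proof}
Define monomials in $s$ by
$$
y=s\,t^{32},\qquad z=s^5t^{32},\qquad u=s^{25}t^{80},\qquad u_{ij}=y^iz^ju\,t^{-e_{ij}}\quad(i+j\le2),
$$
where
$$
e_{00}=0,\quad e_{10}=3,\quad e_{01}=2,\quad e_{20}=5,\quad e_{11}=6,\quad e_{02}=4.
$$
Modulo $36$, the $15$ monomials $y^iz^j$ with $i+j\le4$ have exponents $i+5j\in[0,20]$. The six monomials $u_{ij}$ have exponents $25+i+5j\in[25,35]$. These $21$ residues are distinct. For each of the other $15$ residues $\rho\in[0,35]$, put $m_\rho=s^\rho t^{144}$.

Let $\Sigma$ be the set of these $36$ monomials. It is a basis of $k((s))$ over $k((t))$. We put
$$
\textstyle A=\bigoplus_{\sigma\in\Sigma}C\sigma\subseteq k[[s]].
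$$
To compute products of elements of $\Sigma$, set
$$
h(y^iz^j)=2(i+j),\qquad h(u_{ij})=5+2(i+j),\qquad h(m_\rho)=9.
$$
Each $\sigma\in\Sigma$ has the form $s^\rho t^a$ with $0\le\rho\le35$ and $16h(\sigma)-6\le a\le144$.

Suppose first that $h(\sigma)+h(\sigma')\ge10$. Then $\sigma\sigma'=s^\rho t^a$ with $0\le\rho\le35$ and $a\ge160-12=148$. Hence $\sigma\sigma'=t^c\sigma''$ for some $\sigma''\in\Sigma$ and $c\ge4$. As $t^c\in t^2C$, we get
\begin{equation}\label{big}
\sigma\sigma'\in t^2A\quad\text{whenever }h(\sigma)+h(\sigma')\ge10.
\end{equation}

Suppose next that $h(\sigma)+h(\sigma')\le9$ and that neither factor is $1$. If both factors are monomials $y^iz^j$, then their product is in $\Sigma$. Otherwise the product has the form $y^iz^ju_{i'j'}$ with $i+j+i'+j'\le2$. It lies in $A$ by the equalities
\begin{equation}\label{small}
\begin{aligned}
yu_{00}&=t^3u_{10},&\qquad yu_{10}&=t^2u_{20},&\qquad yu_{01}&=t^4u_{11},\\
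zu_{00}&=t^2u_{01},& zu_{10}&=t^3u_{11},& zu_{01}&=t^2u_{02}.
\end{aligned}
\end{equation}
Thus $A$ is a subring of $k[[s]]$. It consists of all power series whose exponents lie in a certain set $H$, and $H$ contains all large integers. So $A=k[[H]]$ is a numerical semigroup ring.

The ring $A/t^2A$ is free over $S$ with basis $\Sigma$. By \eqref{big}, the monomials $y^iz^j$ span a subalgebra isomorphic to $S[y,z]/(y,z)^5$, and the product of any two of the other $21$ basis elements is zero. By \eqref{big} and \eqref{small}, the only nonzero products of $y$ or $z$ with one of these $21$ elements are $yu_{00}=xu_{10}$ and $zu_{10}=xu_{11}$. This is the multiplication of $R(5,18)$, with $(u,v,w)=(u_{00},u_{10},u_{11})$.
\end{proof}

To lift strong generation from $A/t^2A$ to $A$, we need a uniform annihilator of $\Dsg(A)$. It is well known that the conductor provides one; see \cite{W}. The following easy version is enough.

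\begin{lem}\label{conductor}
Let $A\subseteq k[[s]]$ be a numerical semigroup ring, and let $g$ be an element of its maximal ideal. There is an integer $N\ge1$ such that multiplication by $g^N$ is zero on every object of $\Dsg(A)$.
\end{lem}

\begin{proof}
Put $V=k[[s]]$, and choose a power $a$ of $g$ with $aV\subseteq A$. Each object of $\Dsg(A)$ is isomorphic to a shift of a submodule $M$ of a finite free $A$-module. The $V$-module $VM$ is finitely generated and torsionfree, so $VM\cong V^r$ for some $r$. Moreover, $aVM\subseteq M$. Multiplication by $a^2$ on $M$ is the composite
$$
M\hookrightarrow VM\cong V^r\xrightarrow{\,a\,}A^r\hookrightarrow V^r\cong VM\xrightarrow{\,a\,}M.
$$
It factors through a free $A$-module, and so is zero in $\Dsg(A)$.
\end{proof}

\begin{thm}\label{semi}
Assume $\operatorname{char}k=0$. Let $A$ be the numerical semigroup ring of Lemma \ref{lift}, and regard $S$ as an $A$-module through $A\to R(5,18)\to S$. Then $\thick_{\Dsg(A)}S$ is nonzero, does not contain $k$, and is strongly generated.
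\end{thm}

\begin{proof}
Put $g=t^2$ and $R=A/gA\cong R(5,18)$.

Both $A$ and $S=C/gC$ are perfect over $C$, whereas $k$ is not, since $C$ is not regular. Hence $k$ is not in $\thick_{\Db(A)}(S\oplus A)$, that is, $k\notin\thick_{\Dsg(A)}S$.

Let $\mathfrak a$ be the kernel of $A\to S$. Suppose that $S$ has finite projective dimension over $A$. As $A$ is a one-dimensional local domain, $\mathfrak a$ is then free, and hence principal. The element $g\in\mathfrak a$ has the least order in $s$ among the nonunits of $A$, so $\mathfrak a=gA$. This is impossible because $R\ne S$. Therefore $S\ne0$ in $\Dsg(A)$.

It remains to prove strong generation. By Theorem \ref{zero} and Remark \ref{basic}(3), we have $\thick_{\Dsg(R)}S=\langle S\rangle_r$ for some $r$. Since $R$ is perfect over $A$, derived extension and restriction of scalars induce exact functors
$$
\Phi:\Dsg(A)\to\Dsg(R),\qquad\Psi:\Dsg(R)\to\Dsg(A),
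$$
and $\Psi\Phi(M)\cong\Kos(g;A)\otimes_AM$. The complex $\Phi(S)$ has two nonzero cohomology modules, both isomorphic to $S$. So $\Phi$ sends $\thick_{\Dsg(A)}S$ into $\thick_{\Dsg(R)}S$.

Now let $M\in\thick_{\Dsg(A)}S$. By the preceding paragraph, $\Kos(g;A)\otimes_AM$ belongs to $\langle S\rangle_r$ in $\Dsg(A)$. Take $N$ as in Lemma \ref{conductor}. Then $M$ is a direct summand of $\Kos(g^N;A)\otimes_AM$ in $\Dsg(A)$. The octahedral axiom gives $\Kos(g^N;A)\in\langle\Kos(g;A)\rangle_N$; see \cite[Lemma 2.6(2)]{MT}. We conclude that $M\in\langle S\rangle_{rN}$, and $rN$ does not depend on $M$.
\end{proof}

Higher Krull dimensions are reached by adjoining variables.

\begin{prop}\label{poly}
Let $(A,\fm)$ be a local $k$-algebra with residue field $k$, and let $G\in\Db(A)$. Let $\btau=\tau_1,\dots,\tau_e$ be variables, and put $A'=A[\btau]_{(\fm,\btau)}$ and $G'=A'\otimes_AG$.
\begin{enumerate}[\rm(1)]
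\item
If $\thick_{\Dsg(A)}G=\langle G\rangle_r$, then $\thick_{\Dsg(A')}G'=\langle G'\rangle_{r(e+1)}$.
\item
If $\thick_{\Dsg(A)}G$ is nonzero and does not contain $k$, then the same holds for $\thick_{\Dsg(A')}G'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a complex $X$ of $A$-modules, write $X[\btau]=X\otimes_kk[\btau]$. Put $\cY=\thick_{\Db(A)}(G\oplus A)$. Let $M$ be a bounded complex in $\thick_{\Db(A[\btau])}((G\oplus A)[\btau])$, and let $M_0$ be its underlying complex of $A$-modules.

Over $A$, the complex $(G\oplus A)[\btau]$ is a direct sum of copies of $G\oplus A$. A morphism to it from an object of $\Db(A)$ factors through a finite subsum. By Lemma \ref{fact}(1) in $\Dall(A)$, each morphism from an object of $\Db(A)$ to $M_0$ factors through an object of $\cY$.

The bounded complex $M_0$ is the filtered union of its finitely generated subcomplexes $M_\lambda$. An object of $\Db(A[\btau])$ has a right bounded resolution by finite free modules, so any morphism from it to $M_0[\btau]$ factors through some $M_\lambda[\btau]$. By the previous paragraph, such a morphism factors through $Y[\btau]$ for some $Y\in\cY$.

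The Koszul resolution of $k[\btau]$ over $k[\btau]\otimes_kk[\btau]$ shows that $M\in\langle M_0[\btau]\rangle_{e+1}$ in $\Dall(A[\btau])$. A second use of Lemma \ref{fact}(1) gives
$$
M\in\langle\{Y[\btau]\mid Y\in\cY\}\rangle_{e+1}.
$$
Each $Y\in\cY$ lies in $\langle G\rangle_r$ in $\Dsg(A)$. Hence the localization of $M$ lies in $\langle G'\rangle_{r(e+1)}$ in $\Dsg(A')$.

Finally, Hom modules in $\Db(A[\btau])$ commute with localization. So, up to isomorphism, the localizations of the complexes $M$ above form a triangulated subcategory of $\Db(A')$ containing $G'\oplus A'$. Every object of $\thick_{\Db(A')}(G'\oplus A')$ is a direct summand of one of them. The assertion follows from Remark \ref{basic}(4).

(2) As $\btau$ is a regular sequence and $A'/(\btau)=A$, there is an exact functor $A\lten_{A'}-:\Dsg(A')\to\Dsg(A)$. It sends $G'$ to $G$. It sends $k$ to $\Kos(\btau;k)$, which has zero differential and so contains $k$ as a direct summand. Both assertions follow.
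\end{proof}

\begin{cor}\label{alldim}
Assume $\operatorname{char}k=0$, and let $d\ge1$. There is a $d$-dimensional Cohen--Macaulay local domain containing $k$ whose singularity category has a nonzero strongly generated thick subcategory not containing the residue field.
\end{cor}

\begin{proof}
Apply Proposition \ref{poly} to the ring $A$ of Theorem \ref{semi}, with $G=S$ and $e=d-1$.
\end{proof}

Our counterexamples leave two cases untouched. None of the rings is Gorenstein, since the socle of $R(n,l)$ contains both $xy^{n-1}$ and $xz^{n-1}$. Moreover, Theorem \ref{pos} shows that the artinian construction does not work in positive characteristic. We do not know the answer to the following question.

\begin{ques}
Let $R$ be a local ring that is Gorenstein or has positive characteristic. Can $\Dsg(R)$ have a nonzero proper thick subcategory that is strongly generated?
\end{ques}

\end{document}
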